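# Optimal repair of Tamo–Barg codes by one interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Miao, Schwartz and Tang showed that, under suitable conditions on field degrees, a lost rack of a Tamo–Barg code can be repaired with optimal bandwidth. We give a short, self-contained proof under weaker hypotheses. Each helper sends a sum of Frobenius conjugates. These sums are values of a single rational function, whose residues are conjugates of the lost symbols. The proof needs no dual code, dual basis, auxiliary field extension or repair-subspace lemma. It also covers partially erased racks.

## 1. The theorem

### The code

Let $F=\mathbb F_q$, let $r,\delta,K,m$ be positive integers with $K<m$, and put $L=r+\delta-1$. Let $h\in F[X]$ have degree $L$. Let $y_1,\dots,y_m\in F$ be distinct, and suppose that each $h-y_j$ has $L$ distinct roots in $F$. Call this root set $\Gamma_j$.

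The Tamo–Barg code [2], in the form of [1, Construction 2], is defined as follows. The data are polynomials $f_1,\dots,f_K\in F[X]$ of degree less than $r$. Let $G$ be the polynomial of degree less than $KL$ with
$$G\equiv f_j \pmod{h-y_j}\qquad(1\le j\le K).$$
For $1\le j\le m$, *rack* $j$ stores the $L$ values of $G$ on $\Gamma_j$.

### Repair

Suppose that rack $i$ loses $e+\delta-1$ entries, where $1\le e\le r$, so that $r-e$ entries survive. The case $e=r$ is the loss of the whole rack.

Each rack $j$ in a set $R$ of helpers, $i\notin R$, sends a function of its contents, with values in a finite set $M_j$. Rack $i$ must recover its contents from these messages and its surviving entries. The *bandwidth*, in symbols of $F$, is $\sum_{j\in R}\log_q|M_j|$.

**Theorem 1.** *Let $s\ge1$, and let $R$ be any set of $d=K+s-1$ helpers.*

**(a)** *Let $B$ be a subfield of $F$ that contains $y_j$ for all $j\in R$ and satisfies $F=B(y_i)$. Put $w=[F:B]$. If*
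$$s\le w\qquad\text{and}\qquad s\mid ew,$$
*then there is an explicit repair scheme in which each helper sends $ew/s$ elements of $B$. Its bandwidth is $de/s$.*

**(b)** *Every repair scheme, linear or not, has bandwidth at least $de/s$. This bound holds for any code with $q^{Kr}$ codewords in which any $K$ racks determine the codeword and any $r$ entries of a rack determine that rack.*

### Relation to the statements of [1]

In [1] one has $F=\mathbb F_{q_0}(y_1,\dots,y_m)$ and $B=\mathbb F_{q_0}(y_j:j\ne i)$. Our $K,w,s$ are called $m_1,w_i,w_i^*$ there. The main repair theorem of [1] is its Theorem 2, whose optimality is the subject of its Theorem 3 and Corollary 3.

| Result in [1] | Case of Theorem 1 |
|---|---|
| Theorem 2, part I | (a), with $e=r$ and $s=r/\gcd(w,r)\le w$ |
| Theorem 2, part II | (a), with $e=r$ and $s$ dividing $w$ |
| Corollary 3 (optimal rack repair) | (a) and (b), with $e=s=r\le w$ |
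| Theorem 4, part II (partial repair) | (a), with any $e$ and $s$ dividing $w$ |
| Theorem 3 and Corollary 4 (lower bounds) | (b) |

The assumption $\gcd(r,w)=1$ in [1, Corollary 3] turns out to be unnecessary. Two statements in [1] need care.

1. Theorems 2 and 4 of [1] describe the download both as $de$ elements of $B$ and as $de/s$ symbols of $F$. These agree only when $s=w$, and for $s<w$ the first count contradicts (b). The second count is the one used in the proofs and optimality claims of [1], and it is the one proved here.

2. Part I of [1, Theorem 4] and the resulting Corollary 5 claim bandwidth exactly $de/s$ for partial repair even when $s\nmid ew$. For a single codeword this can fail for integrality reasons. Section 4 gives a counterexample and proves both the amortized and the rounded form of the claim.

We do not treat the multiple-rack results of [1] or its general information-flow tradeoff. Neither is needed for the results above.

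## 2. Earlier proofs and what is new

The proof of part I of [1, Theorem 2] packs $s$ Reed–Solomon codewords into one codeword over a degree-$s$ extension $F'$ of $F$. It then applies the method of Guruswami and Wootters [3], using dual codewords, traces and a dual basis. Part II is a second trace computation.

The difficult input to part I is a $B$-subspace $S$ satisfying
$$F'=S\oplus y_iS\oplus\dots\oplus y_i^{s-1}S. \tag{1}$$
Three sources for (1) are available.

- Tamo, Ye and Barg [4, Lemma 1] construct $S$ when $w$ is a prime congruent to $1$ modulo $s$. This is the lemma cited in [1], although [1] assumes only $s\le w$.
- Qiu, Fang, Xia and Fu [5, Theorem 3] construct $S$ for all $w\ge s$. They partition an array of monomials by the Euclidean algorithm, transpose its blocks and aggregate its columns.
- Li [7] obtains $S$ by quoting the splitting-subspace criterion of Aggarwal and Ram [6], which rests on an existence theorem for anti-invariant subspaces. This is the shortest earlier route I know. It still needs the dual-code method, and the construction of $S$ lies in the cited result.

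Here a single interpolation, Lemma 2, replaces both (1) and the dual-code method. It gives both parts of the theorem. For example, when a whole rack is lost and $s=r\le w$, helper $j$ sends the one symbol
$$\sum_{t=0}^{r-1}\left(\frac{c_{j,t}}{y_j-y_i}\right)^{|B|^t},$$
where $\sum_{t<r} c_{j,t}X^t$ is the polynomial interpolating its rack.

Several ingredients are known. Dividing by $y_j-y_i$ comes from the trace scheme of [3]. The array codes of Ye and Barg [8] are repaired by adding $s$ Reed–Solomon codewords whose evaluation points agree at the helpers and differ at the failed node. Step 1 below is Tamo and Barg's original description of their code. The proof of (b) is the counting form of the cut-set argument of Dimakis et al. [9].

The new point, to my knowledge, is that **Frobenius creates the Ye–Barg situation from codewords that all have the same evaluation points**. It fixes the helpers' points and moves the failed one.

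## 3. Proof of Theorem 1

Write $\alpha=y_i$.

### Step 1. What the racks know

Interpolating each coefficient of $f_1,\dots,f_K$ gives polynomials $P_0,\dots,P_{r-1}\in F[Y]$ of degree less than $K$ such that
$$f_j(X)=\sum_{t<r}P_t(y_j)X^t\qquad(1\le j\le K).$$
The polynomial $\sum_{t<r}P_t(h(X))X^t$ has degree less than $KL$ and agrees with $G$ on the $KL$ points of $\Gamma_1\cup\dots\cup\Gamma_K$. It therefore equals $G$.

Thus every rack $j$ stores $L\ge r$ values of $\sum_{t<r}P_t(y_j)X^t$. Any $r$ of them determine $P_0(y_j),\dots,P_{r-1}(y_j)$, and any $K$ racks determine all the $P_t$. In particular, the code satisfies the hypotheses of (b).

Rack $i$ needs only the top $e$ coefficients $P_{r-e}(\alpha),\dots,P_{r-1}(\alpha)$ of its polynomial. The remaining part has degree less than $r-e$, so the $r-e$ surviving entries then determine it.

The task is now to evaluate $e$ polynomials of degree less than $K$ at $\alpha$, when helper $j$ knows their values at $y_j$.

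### Step 2. One interpolation

**Lemma 2.** *Let $\tau_1,\dots,\tau_s$ be automorphisms of $F$ that fix every $y_j$ with $j\in R$. Suppose that the elements $\alpha_t=\tau_t(\alpha)$ are distinct. Let $Q_1,\dots,Q_s\in F[Y]$ have degree less than $K$. Then the $K+s-1$ elements*
$$\mu_j=\sum_{t=1}^s\tau_t\!\left(\frac{Q_t(y_j)}{y_j-\alpha}\right)\qquad(j\in R)$$
*determine $Q_1(\alpha),\dots,Q_s(\alpha)$.*

*Proof.* Let $\widetilde Q_t$ be obtained by applying $\tau_t$ to the coefficients of $Q_t$. Since $\tau_t$ fixes $y_j$, the element $\mu_j$ is the value at $y_j$ of
$$\sum_{t=1}^s\frac{\widetilde Q_t(Y)}{Y-\alpha_t}=\frac{N(Y)}{\prod_{t}(Y-\alpha_t)},\qquad \deg N\le K+s-2 .$$
The denominator is known, so the $K+s-1$ values $\mu_j$ determine $N$ by interpolation. Finally,
$$N(\alpha_t)=\tau_t\bigl(Q_t(\alpha)\bigr)\prod_{u\ne t}(\alpha_t-\alpha_u),$$
and the product is nonzero. ∎

### Step 3. Choosing the automorphisms

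Let $\sigma(x)=x^{|B|}$. This automorphism of $F$ fixes $B$ and has order $w$. Since $F=B(\alpha)$, the elements $\alpha,\sigma(\alpha),\dots,\sigma^{w-1}(\alpha)$ are distinct. For $b\mid w$, the fixed field of $\sigma^b$ has degree $b$ over $B$.

The two parts of [1, Theorem 2] now follow directly.

- **Part I, where $s\mid e$ and $s\le w$.** Split the $e$ polynomials into groups of $s$. Apply Lemma 2 to each group, with the automorphisms $1,\sigma,\dots,\sigma^{s-1}$. Each helper sends $e/s$ elements of $F$.
- **Part II, where $s\mid w$.** Apply Lemma 2 to $s$ copies of each polynomial, with the $s$ powers of $\sigma^{w/s}$. Each message is fixed by $\sigma^{w/s}$, so it consists of $w/s$ elements of $B$. Each helper sends $e$ such messages.

The general case of (a) combines these choices. Write $s=ag$ and $w=bg$, where $g=\gcd(s,w)$. The hypotheses give $a\le b$ and $a\mid eb$. Since $\gcd(a,b)=1$, we have $a\mid e$.

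Split the polynomials into $e/a$ groups of $a$. For a group $Q_0,\dots,Q_{a-1}$, apply Lemma 2 to the $s$ pairs
$$(\sigma^{t+bv},\,Q_t),\qquad 0\le t<a,\quad 0\le v<g.$$
The exponents are distinct and lie in $[0,w)$, because $a\le b$. The map $\sigma^b$ permutes the summands of $\mu_j$, so $\mu_j$ lies in its fixed field and consists of $b$ elements of $B$. Each helper sends $(e/a)b=ew/s$ elements of $B$ in total. This proves (a). ∎

### The lower bound

Fix $J\subseteq R$ with $|J|=s$. Choose $r$ positions in each of the $K$ racks in $\{i\}\cup(R\setminus J)$, including the $r-e$ surviving positions of rack $i$. These $Kr$ entries determine the codeword. There are $q^{Kr}$ codewords, so every assignment of values to these entries occurs.

Hence there are $q^e$ codewords that agree on the racks in $R\setminus J$ and on the surviving entries, but differ pairwise in rack $i$. The messages from $J$ must distinguish them, so
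$$\sum_{j\in J}\log_q|M_j|\ge e.$$
Each helper belongs to a fraction $s/d$ of the sets $J$. Averaging over $J$ proves (b). ∎

## 4. Partial repair when $s\nmid ew$

The proof of the main theorem is complete. This section concerns only the non-integral cases of [1, Theorem 4, part I, and Corollary 5].

**A counterexample to exact equality.** Take $q_0=7$, $h=X^3$, $r=\delta=K=2$ and $m=4$. For $(p_1,\dots,p_4)=(3,5,7,11)$, let $\theta_j$ generate $\mathbb F_{7^{p_j}}^*$ and put $y_j=\theta_j^3$.

The order of $y_j$ exceeds $6$, so $y_j$ has degree $p_j$ over $\mathbb F_7$. Thus $q=7^{1155}$, and $w=p_i$ for rack $i$. Each $X^3-y_j$ has three distinct roots in $F$, since $\mathbb F_7$ contains three cube roots of unity.

The hypotheses of [1] hold with $s=2$ and $d=3$. For two erasures in a rack we have $e=1$, and the claimed bandwidth is $3/2$. By Theorem 1(b), a scheme with bandwidth at most $3/2$ would have $\prod_j|M_j|=q^{3/2}$. This is not an integer.

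Both natural corrections of the claim are true.

**Proposition 3.** *Keep the hypotheses of Theorem 1(a), except for $s\mid ew$.*

1. *If $s$ codewords with the same erasure pattern are repaired together, bandwidth exactly $de/s$ per codeword is attainable.*
2. *A single codeword can be repaired with each helper sending $\lceil ew/s\rceil$ elements of $B$. No smaller integer suffices.*

*Proof.* For the first claim, apply the first construction of Step 3 to the $se$ polynomials that must be evaluated. Each helper sends $e$ elements of $F$.

In the second claim, minimality follows from Theorem 1(b). For existence we use a short variant of the monomial constructions in [4, 5]. The case $s=w$ is covered by Theorem 1. So assume $n=w-s>0$, which also gives $\alpha\ne0$.

Let $P$ be the vector of the $e$ polynomials to be evaluated, and fix a nonzero $B$-linear map $\lambda:F\to B$. Lagrange interpolation gives constants $c_j\in F$ such that $Q(\alpha)=\sum_{j\in R}c_jQ(y_j)$ whenever $\deg Q<d$. Hence, for $v\in F^e$ and $0\le u<s$,
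$$\lambda\bigl(\alpha^u v\cdot P(\alpha)\bigr)=\sum_{j\in R}y_j^u\,\lambda\bigl(c_j\,v\cdot P(y_j)\bigr).$$
For each $v$, one element of $B$ from each helper therefore gives all $s$ left-hand sides.

It suffices to find $\lceil ew/s\rceil$ vectors $v$ such that the $B$-span $W$ of the vectors $\alpha^uv$, $0\le u<s$, is $F^e$. We then know $\lambda(x\cdot P(\alpha))$ for every $x\in F^e$, and this determines $P(\alpha)$.

Let $\varepsilon_0,\dots,\varepsilon_{e-1}$ be the standard basis of $F^e$. Take the vectors
$$\alpha^{tn-s}\varepsilon_t\quad(0\le t<e),\qquad\qquad v_k=\alpha^{ks}\sum_{\substack{0\le t<e\\ tn<(k+1)s}}\varepsilon_t\quad\bigl(0\le k<\lceil en/s\rceil\bigr).$$
There are $e+\lceil en/s\rceil=\lceil ew/s\rceil$ of them. The first family gives
$$\alpha^p\varepsilon_t\in W\qquad(tn-s\le p<tn). \tag{2}$$

We prove $F\varepsilon_t\subseteq W$ by induction on $t$. For $tn\le p<(t+1)n$, write $p=ks+u$ with $0\le u<s$. The vector $\alpha^uv_k\in W$ is a sum of terms $\alpha^p\varepsilon_{t'}$, one of which has $t'=t$. The terms with $t'<t$ lie in $W$ by induction. Those with $t'>t$ lie in $W$ by (2), since $t'n-s<ks\le p<t'n$. Hence $\alpha^p\varepsilon_t\in W$.

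Together with (2), this gives $\alpha^p\varepsilon_t\in W$ for $w$ consecutive exponents $p$. These powers of $\alpha$ span $F$ over $B$, which completes the induction. ∎

## 5. Two by-products

**Optimal repair of Reed–Solomon codes.** Let $y_1,\dots,y_m$ have distinct prime degrees $p_j\ge s$ over $\mathbb F_{q_0}$, and let $F$ be the field they generate. Consider the Reed–Solomon code of dimension $K$ with these evaluation points over the degree-$s$ extension $F'$ of $F$.

In an $F$-basis of $F'$, a polynomial over $F'$ is a list of $s$ polynomials over $F$. Lemma 2 therefore repairs any symbol from any $K+s-1$ others, each sending one element of $F$. This meets the cut-set bound, and so reproves the single-erasure constructions of [4] and [5].

**The subspace lemma.** We did not need (1), but the same idea proves it for all $s\le w$. Identify $F'$ with $F^s$ as an $F$-vector space and put
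$$S=\{(x,\sigma^{-1}x,\dots,\sigma^{-(s-1)}x):x\in F\}.$$
Suppose that $\sum_{u<s}\alpha^u\sigma^{-t}(x_u)=0$ for all $0\le t<s$. Applying $\sigma^t$ shows that $\sum_{u<s}x_uY^u$ vanishes at the $s$ distinct points $\sigma^t(\alpha)$, so every $x_u$ is zero. The sum in (1) is therefore direct. It has dimension $sw$ over $B$, so it equals $F'$.
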